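\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cU{\mathcal{U}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\uu{\mathfrak{u}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Orbits in the image of a finite cover]{Orbits in the image of a finite cover: arithmetic dynamical Mordell--Lang for polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a polarized endomorphism of a projective variety $X$ over a number field $K$, for instance an endomorphism of $\PP^N$ of degree at least two, and let $\lambda:Y\to X$ be finite. Cahn, Jones and Spear asked whether the times at which an orbit lies in $\lambda(Y(K))$ form finitely many arithmetic progressions, and whether Zariski dense returns force a functional relation between $\phi$ and $\lambda$. Assuming Vojta's height inequality, a proof of which was recently announced, we establish the functional relation in every dimension. We deduce that the return times of a dense orbit are eventually periodic apart from visits to one proper closed subset. For polarized endomorphisms, the arithmetic dynamical Mordell--Lang conjecture is therefore equivalent to the ordinary one. The main step shows that a divisor which is not postcritical, and which the orbit meets at few primes, comes from an abelian variety.
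\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety over a number field $K$, and let $\phi$ be an endomorphism of $X$, with $n$th iterate $\phi^n$. For $a\in X(K)$ write $a_n=\phi^n(a)$. The dynamical Mordell--Lang conjecture \cite{BGTbook} predicts that the times at which this orbit visits a closed subvariety form a finite union of arithmetic progressions, where a single integer counts as a progression. Cahn, Jones and Spear \cite{CJS} proposed an arithmetic counterpart. Given a finite $K$-morphism $\lambda:Y\to X$, it concerns the set
$$
I(a,\lambda)=\{n\ge 0: a_n\in\lambda(Y(K))\}.
$$
They proved that this set is a finite union of progressions when $X=\PP^1$, $\deg\phi\ge2$ and $\lambda(x)=x^m$, and they conjectured the same for every cover of $\PP^1$. Hyde and Zieve announced a proof of that conjecture (see \cite{CJS}). Pakovich \cite{Pak} proved it for rational functions $\lambda$ over number fields, and described the pairs $(\phi,\lambda)$ that allow infinitely many returns.

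The paper \cite{CJS} goes on to ask whether the same holds on $\PP^N$ and on other varieties. It speculates that returns should be explained by a functional relation, such as $\phi^s=\lambda\circ\gamma$. The earlier results known to us in higher dimension concern algebraic groups. Corvaja and Zannier \cite{CZ} obtain finiteness statements for power sums with a dominant root, and the Hilbert irreducibility theorems of \cite{Zan,CDJLZ} produce cosets of points that do not lift to a ramified cover.

We treat all \emph{polarized} endomorphisms, those with $\phi^*H\sim dH$ for an ample divisor $H$ and an integer $d\ge2$. The role of Faltings' theorem is played by Vojta's inequality. For a proper closed subset $D$ of a projective variety and a rational point $x\notin D$, put
$$N(D,x)=\frac1{[K:\Q]}\sum\log\#(\mathcal O_K/\mathfrak p),$$
the sum being over the primes $\mathfrak p$ at which $x$ reduces into $D$ on a fixed integral model.

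\medskip\noindent\textbf{Vojta's inequality (V).} \emph{Let $W$ be a smooth projective variety over a number field, $D$ a simple normal crossings divisor on $W$, $A$ an ample divisor, and $\epsilon>0$. Then
$$h_{K_W+D}(x)\le N(D,x)+\epsilon h_A(x)+O(1)$$
for all rational points $x$ outside a proper closed subset.}
\medskip

Vojta \cite{Voj} showed that (V) follows from his conjecture for points of bounded degree. A proof of Vojta's conjecture was announced in December 2026 \cite{OAI}. We have not verified that preprint, and we keep (V) as an explicit hypothesis.

\begin{theorem}\label{relation}
Assume (V). Let $\phi$ be a polarized endomorphism of a normal, geometrically irreducible projective variety $X$ over $K$, let $a\in X(K)$, and let $\lambda:Y\to X$ be finite. Suppose that $\{a_n:n\in I(a,\lambda)\}$ is Zariski dense in $X$. Then there are integers $r\ge1$, $s\ge0$, a normal geometrically irreducible variety $Z$, a finite surjection $\pi:Z\to X$, and morphisms $\psi:Z\to Z$, $\gamma:Z\to Y$, all over $K$, such that
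\begin{equation}\label{eqrel}
\phi^s\circ\pi=\lambda\circ\gamma\qquad\text{and}\qquad \phi^r\circ\pi=\pi\circ\psi.
\end{equation}
Moreover, $(\pi,\psi)$ identifies $Z$ with its own normalized pullback under $\phi^r$.
\end{theorem}

Conversely, if \eqref{eqrel} holds and $a_\ell\in\pi(Z(K))$, then $I(a,\lambda)$ contains $\ell+s+rn$ for all $n\ge0$. The next theorem describes the whole index set.

\begin{theorem}\label{index}
Assume (V). Let $X,\phi,\lambda$ be as above, and let $a\in X(K)$ have Zariski dense orbit. There are a proper closed subset $W\subset X$ and a finite union of arithmetic progressions $\mathcal P$ such that, whenever $a_n\notin W$,
$$a_n\in\lambda(Y(K))\iff n\in\mathcal P.$$
\end{theorem}

Closed immersions are finite, so the question of \cite{CJS} contains the dynamical Mordell--Lang conjecture. For polarized maps it contains nothing more.

\begin{corollary}\label{equiv}
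Assume (V). Let $\phi$ be a polarized endomorphism of any projective variety $X$ over $K$, and let $a\in X(K)$. The following are equivalent.
\begin{enumerate}
\item For every closed $V\subset X$, the set $\{n:a_n\in V\}$ is a finite union of arithmetic progressions.
\item For every finite $\lambda:Y\to X$, the set $I(a,\lambda)$ is a finite union of arithmetic progressions.
\end{enumerate}
\end{corollary}

We do not prove (1) here, and we treat only number fields. Statement (1) is known, and so (2) follows, for polynomial endomorphisms of $\PP^2$ \cite{Xie}, for products of maps of curves \cite{Zha}, and for orbits on $\PP^N$ that eventually avoid the critical locus modulo some prime of good reduction \cite{BGTetale,BGTbook}.

For most maps of projective space the relation is exactly the one suggested in \cite{CJS}.

\begin{corollary}\label{generic}
In Theorem \ref{relation}, suppose that $X=\PP^N$ and that no irreducible component of the critical locus of $\phi$ is preperiodic. Then $\phi^s=\lambda\circ\gamma$ for some $s\ge0$ and some $K$-morphism $\gamma:\PP^N\to Y$.
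\end{corollary}

We also obtain, in every dimension, the relation between iterates that \cite{CJS} found for powers in orbits.

\begin{corollary}\label{powers}
Assume (V), let $X,\phi,a$ be as in Theorem \ref{relation}, and let $F\in K(X)^*$ and $m\ge2$. If the points $a_n$ with $F(a_n)\in K^{*m}$ are Zariski dense, then $F\circ\phi^r=(F\circ\phi^s)\,G^m$ for some $r>s\ge0$ and some $G\in K(X)$.
\end{corollary}

On a curve, one applies Faltings' theorem to the pullbacks of $Y$ under $\phi^n$. In higher dimension these pullbacks can all be rational although no relation \eqref{eqrel} holds (Section \ref{example}), so the Bombieri--Lang conjecture for them is not enough. A second difficulty is that the returns may be so sparse that averaging along the orbit cannot detect them. We work instead with the primes at which the returning points meet a divisor. Ramification of $\lambda$ outside the postcritical locus produces a divisor that is met at few primes. Theorem \ref{nullthm} shows that any such divisor comes from an abelian variety. A local argument at a single prime then excludes the ramification.

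Section \ref{prelim} collects the geometric preliminaries, and Section \ref{primes} the consequences of (V). Section \ref{nonpar} uses rational curves to construct invariant fibrations for maps that are not parabolic. Section \ref{par} describes the parabolic maps. Section \ref{null} combines the two cases in an induction on dimension. Sections \ref{pfmain} and \ref{pfrest} prove the results stated above, and Section \ref{example} gives the example.

\section{Bounded covers and invariant families}\label{prelim}

A \emph{system} consists of a normal, geometrically irreducible projective variety $X$ of dimension $g\ge1$, an endomorphism with $\phi^*H\sim dH$, where $H$ is very ample and $d\ge2$, and a point $a$ with dense orbit. Then $h_H(a_n)\asymp d^n$, and every $a_n$ has dense orbit under every iterate of $\phi$. A statement holds \emph{for general $n$} if it holds whenever $a_n$ lies outside some proper closed subset. Until the end of the proof of Theorem \ref{unram} we enlarge $K$ freely, and irreducibility is geometric.

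Put $\deg B=B\cdot H^{g-1}$ for a divisor $B$. Then $\deg\phi=d^g$ and $\deg\phi^*B=d\deg B$. Hence the ramification divisor of $\phi^k$ has degree $O(d^k)$. If $B$ is prime and $\phi^{-m}(B)=B$, then $\phi^m$ has ramification index $d^m$ along $B$. To check that a map is polarized, it suffices to check $\phi^*H\equiv dH$ numerically \cite[Lemma 2.3]{NZ}.

A \emph{cover} of $X$ is a finite surjection $Y\to X$ with $Y$ normal and irreducible. We write $\phi^{k*}Y$ for the normalized fiber product along $\phi^k$, which may be reducible. By Abhyankar's lemma, ramification indices in a normalized fiber product are least common multiples. The components of the sets $\phi^{-k}(B)$, $k\ge0$, are said to lie \emph{above} the prime divisor $B$.

\begin{definition}
A prime divisor $B$ is \textbf{clean} if no $\phi^k$ is ramified along a component of $\phi^{-k}(B)$. A cover $Y$ is \textbf{bounded} if the branch divisors of all the $\phi^{k*}Y$ lie in one proper closed subset of $X$.
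\end{definition}

Neither notion changes when $\phi$ is replaced by an iterate.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] All but finitely many prime divisors above a given one are clean. Above a clean divisor there are infinitely many prime divisors, all clean.
\item[(b)] A cover $Y$ is bounded if and only if no $\phi^{k*}Y$ is branched along a clean divisor.
\item[(c)] Any finite set of bounded covers is dominated by a bounded Galois cover $X_1$ to which $\phi$ lifts. The lift and any point over $a$ make $X_1$ a system.
\item[(d)] Let $P\subset X$ be smooth and open, with $\phi^{-1}(P)=P$ and $\phi$ \'etale on $P$. A cover that is bounded, or to which $\phi$ lifts, is \'etale over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A divisor that is not clean lies in the forward orbit of a ramification component of $\phi$. Such an orbit is finite or passes through $B$ at most once. If $B$ is clean, then $\phi^{k*}B$ is reduced of degree $d^k\deg B$. This proves (a). Part (b) follows, since the branch divisors of $\phi^{k*}Y$ lie above those of $Y$, and branching along a clean divisor persists under pullback.

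There are finitely many covers of given degree and branch locus. For (c), let $X_1$ be the compositum of the Galois closures of all components of all pullbacks of the given covers. It dominates each component of $\phi^*X_1$, so it is bounded and $\phi$ lifts. The pullback of $H$ polarizes the lift.

In (d), every prime divisor meeting $P$ is clean, so (b) and purity settle the bounded case. Suppose that $\phi$ lifts to $\phi_Y$. For a prime divisor $G$ over $P$, the ramification indices satisfy $e_\lambda(G)=e_{\phi_Y}(G)\,e_\lambda(\phi_YG)$. Thus the finite set of ramified $G$ is stable under taking preimages, and each of its members satisfies $\phi_Y^{-m}(G)=G$ for some $m\ge1$. The identity then gives $e_{\phi_Y^m}(G)=1$, whereas this index is $d^m$.
\end{proof}

\begin{lemma}\label{alb}
Let $\alpha:X\dashrightarrow A$ be the Albanese map of a resolution of a system $X$. Then $\alpha\phi=\phi_A\alpha$ for a polarized map $\phi_A$, and $\alpha$ is dominant with irreducible generic fiber.
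\end{lemma}

\begin{proof}
The map $\phi^*$ multiplies the positive Hermitian form $\int i\eta\wedge\bar\eta\wedge H^{g-1}$ on holomorphic $1$-forms by $d$. So $\phi_A^*/d$ generates a relatively compact group on $\mathrm{NS}(A)_{\mathbb R}$. Averaging gives an ample class in the $d$-eigenspace, which is a rational subspace.

If $\alpha$ were not dominant, its image would have an equivariant quotient of general type and positive dimension (Ueno). The induced map would have finite order, contradicting the density of the orbit. Finally, $\phi_A$ lifts to the normalization of $A$ in the function field of $X$. That cover is \'etale by Lemma \ref{basic}(d), hence trivial by the universal property.
\end{proof}

A prime divisor is \emph{vertical} for a rational map if it does not dominate the image of the map, and \emph{horizontal} otherwise.

\begin{definition}
A prime divisor $B\subset X$ is \textbf{abelian} if, on some bounded cover of $X$, some prime divisor over $B$ is vertical for a rational map to an abelian variety.
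\end{definition}

If $X_1$ is as in Lemma \ref{basic}(c) and dominates that cover, then \emph{every} prime divisor over $B$ is vertical for the Albanese map of $X_1$. In particular, by Lemma \ref{alb}, if $B$ is abelian then so is $\phi(B)$.

The next result is a variant of the Chow reduction used in \cite{NZ}. An \emph{invariant family} is an irreducible closed subset $\cC_0$ of the Chow variety of $s$-cycles whose members cover $X$, such that a dense set of its members are subvarieties $Z$ with $\phi(Z)\in\cC_0$. Let $\cC$ be the normalization of $\cC_0$, and $\cU$ the normalized universal family. The map $\cU\to\cC$ is equidimensional.

\begin{proposition}\label{chow}
The map $\phi$ induces endomorphisms $\psi$ of $\cC$ and $\Phi$ of $\cU$, polarized with the same $d$. The map $\cU\to X$ is generically finite, and $\Phi$ identifies $\cU$ birationally with its pullback under $\phi$. There are finitely many points of $\cU$ over $a$ such that, for general $n$, every point over $a_n$ is the image of one of them under $\Phi^n$.
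\end{proposition}

\begin{proof}
Consider the closed subset $\{(Z,Z'):\phi_*Z=d^sZ'\}$ of $\cC_0\times\cC_0$. It projects bijectively to the first factor and finitely to the second. It therefore defines a finite endomorphism $\psi$ of $\cC$, and $(\psi,\phi)$ defines $\Phi$. The ample Chow line bundle $\mathcal L$ has degree $H^{s+1}\cdot\cU_T$ on a curve $T\subset\cC$. Hence $d^s\psi^*\mathcal L\equiv d^{s+1}\mathcal L$, and both maps are polarized. In particular $\deg\Phi=d^{\dim\cU}$.

Over a general point $(Z',x')$ of $\cU$, a preimage $(Z,x)$ is determined by $x$. Indeed $Z'$ is smooth at $x'$ and $\phi$ is \'etale at $x$. So $\deg\Phi\le\deg\phi$. This forces $\dim\cU=g$ and $\deg\Phi=\deg\phi$, which proves the second assertion.

Let $\bar\cU\to X$ be the finite part of the Stein factorization. Since $X$ is normal, every component of $X\times_{\phi}\bar\cU$ dominates $X$, so $\bar\cU$ maps onto this fiber product. Thus the fiber of $\bar\cU$ over $a_n$ maps onto the fiber over $a_{n+1}$. For the last assertion, lift to $\cU$ the points of $\bar\cU$ over $a$.
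\end{proof}

\begin{corollary}\label{large}
If $w$ is a nonconstant rational function on $X$, there are $J$ and $c>0$ with $\sum_{j=0}^Jh(w(a_{n+j}))\ge cd^n$ for general $n$.
\end{corollary}

\begin{proof}
Consider the field of functions on $X$ that are algebraic over the functions $w\circ\phi^j$, $j\ge0$. The general fibers of the corresponding rational map form an invariant family with $\cU\to X$ birational. The orbit induces a dense orbit on $\cC$, whose heights are $\asymp d^n$. Finitely many of the $w\circ\phi^j$ define a generically finite map on $\cC$, so their heights bound a positive multiple of this height outside a proper closed subset.
\end{proof}

\section{Primes along an orbit}\label{primes}

We assume (V) from now on. A \emph{lifted cover} is a cover $\lambda:Y\to X$ together with an ultrafilter $\uu$ on the set of times and points $y_n\in Y(K)$ over $a_n$, given for $\uu$-almost all $n$. We require that every proper closed subset of $X$ be avoided by $a_n$ for $\uu$-almost all $n$. Such data exist exactly when the returns are Zariski dense.

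Let $\lambda_k:Y_k\to X$ be the component of $\phi^{k*}Y$ containing $y_{k,n}=(a_{n-k},y_n)$ for $\uu$-almost all $n$. It is again a lifted cover, after a shift of time. Since $\deg\lambda_k$ does not increase, all pullbacks of $Y_k$ are irreducible when $k$ is large. Put $H_k=\lambda_k^*H$. We omit pullbacks along the tower from the notation, so that $H_k\sim_\Q d^{-k}H_0$.

For a $\Q$-Cartier divisor $D$ and a proper closed subset $Z$ of a projective model of $Y_k$, put
$$\omega(D)=\lim_{\uu}\frac{h_D(y_{k,n})}{h_H(a_n)},\qquad \mu(Z)=\lim_{\uu}\frac{N(Z,y_{k,n})}{h_H(a_n)}.$$
Both are invariant under pullback by dominant morphisms. The function $\omega$ is linear, is nonnegative on pseudo-effective divisors, and satisfies $\omega(H_k)=d^{-k}$. The function $\mu$ is subadditive, and $\mu(D)\le\omega(D)$ for effective Cartier divisors. On a smooth model $W$, inequality (V) gives
\begin{equation}\label{voj}
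\omega(K_W+D)\le\mu(D)
\end{equation}
for $D$ with simple normal crossings. We call $Z$ \emph{null} if $\mu(Z)=0$.

The next lemma applies (V) several steps back in the orbit, where heights are small. This is the device of \cite{GNT}; compare also the use of blowups in \cite{Sil}.

\begin{lemma}\label{nulls}
Closed subsets of $Y$ of codimension at least two are null. So is every prime divisor of $Y$ that is ramified over a clean divisor of $X$.
\end{lemma}

\begin{proof}
Let $Z$ be such a set. Its preimage $Z_k\subset Y_k$ is a finite union of sets of the same kind. Fix a finite linear projection $X\to\PP^g$, and take a resolution $W\to Y_k$ on which the preimage of $Z_k$ is a divisor. Each component of this divisor is contracted by $W\to\PP^g$ or ramified over $\PP^g$. It therefore lies in the ramification divisor, whose class is $K_W+(g+1)H_k$. By \eqref{voj}, $\mu(Z)\le(g+1)d^{-k}$ for every $k$.
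\end{proof}

\begin{lemma}\label{positive}
Let $B$ be clean. There is $c>0$ such that the set of $k$ with $\mu(\lambda_k^{-1}B)\ge cd^{-k}$ has bounded gaps.
\end{lemma}

\begin{proof}
The divisors $\phi^{j*}B$ generate a group of infinite rank. Their classes lie in a finitely generated group, by the theorems of Mordell--Weil and N\'eron--Severi. So there are $g+1$ functions, multiplicatively independent modulo constants, that are units outside $Z=\bigcup_{j\le J_0}\phi^{-j}(B)$ for some $J_0$.

The closure of the image of $X\setminus Z$ in $\mathbb G_m^{g+1}$ is not a coset. Its quotient $Q$ by its stabilizer therefore has positive dimension and is of log general type \cite{Iit}. Let $w$ be a nonconstant function on $Q$. Applying (V) to a log resolution of a compactification of $Q$ gives $h(w(x))\le CN(Z,x)+O(1)$ outside a proper closed subset of $X$. By Corollary \ref{large}, there is $J$ with $\sum_{j\le J}N(B,a_{n+j})\gg d^n$ for general $n$. Replace $n$ by $n-k$ and take the limit along $\uu$.
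\end{proof}

\section{Maps that are not parabolic}\label{nonpar}

\begin{definition}
The map $\phi$ is \textbf{parabolic} if, for each prime divisor $B$, the ramification index of $\phi^k$ along $B'$ is the same for all pairs $(k,B')$ with $B'$ clean and $\phi^k(B')=B$.
\end{definition}

In this section $Y$ is a lifted cover whose pullbacks are all irreducible, and $D\subset Y$ is a null prime divisor over a clean divisor. Its pullback $D_k$ to $Y_k$ is reduced. We write $E\preceq E'$ if $E'-E$ is pseudo-effective, and we use the same letter for a divisor and its strict transforms.

Call a prime divisor of $Y_k$ \emph{marked} if it is a component of $D_k$ or is ramified over a clean divisor. The pullback of a marked divisor along the tower is a reduced sum of marked divisors. Call a prime divisor of $Y_k$ \emph{persistent} if it is the image of a marked divisor of some $Y_l$, $l\ge k$.

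One can always take $l=k+c_0$, with $c_0$ independent of the divisor and of $k$. Indeed, a persistent divisor that is not marked is ramified over a divisor that is not clean and lies above a branch divisor of $Y$. Only finitely many divisors of $X$ and ramification indices arise in this way, and by Abhyankar's lemma they determine the least $l-k$.

Take a resolution $W_k\to Y_k$ on which $D_k$ is smooth, and put $K_k=K_{W_k}+\frac12D_k$. By \eqref{voj},
\begin{equation}\label{Kneg}
\omega(K_k)\le0.
\end{equation}
The pair $(W_k,\frac12D_k)$ is terminal. By \cite{BCHM} it has a $\Q$-factorial minimal model $V_k$ over $Y_k$, which is again a terminal pair because no component of $D_k$ is contracted. By the bound on the length of extremal rays \cite[Theorem 3.7]{KM}, the divisor
$$N_k=K_{V_k}+\tfrac12D_k+2gH_k$$
is nef. After further blowups we assume that $W_k$ dominates $V_k$, so that $N_k\le K_k+2gH_k$.

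\begin{proposition}\label{siegel}
If $\phi$ is not parabolic, there is $\eta>0$ such that the set of $k$ for which $K_k+\eta H_k$ is not pseudo-effective has bounded gaps.
\end{proposition}

\begin{proof}
There are $i\ge1$ and clean divisors $B_1,B_2$ with $\phi^i(B_1)=\phi^i(B_2)=B$, along which $\phi^i$ has indices $e_1<e_2$. Put $\delta=d^{-k}$. By Lemma \ref{positive}, it suffices to derive a contradiction, for $\eta$ small and $k$ large, from
\begin{equation}\label{assume}
\mu(\lambda_{k+i}^{-1}B_1)\ge c\delta\qquad\text{and}\qquad K_k+\eta\delta H_0\succeq0.
\end{equation}
The constants $C$ below do not depend on $\eta$, $k$ or $j$.

\smallskip\noindent\textbf{Step 1: bounds along the tower.} Choose a section $\theta$ of $\phi^*H$ that generates the extension of function fields given by $\phi$, and let $p$ be its characteristic polynomial. Then $p'(\theta)$ is a nonzero section of a multiple of $H$. At every divisorial valuation, the different of $Y_l\to Y_{l-1}$ divides $\lambda_l^*p'(\theta)$. Hence, if $f:W\to W_k$ is the normalization of $W_k$ in the function field of $Y_j$, then
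\begin{equation}\label{diff}
f^*K_k+Cd^{-k}H_0-(K_W+\tfrac12D_j)\quad\text{is $\Q$-linearly equivalent to an effective divisor.}
\end{equation}
Put $s_b(j)=N_j^b\cdot H_0^{g-b}/H_0^g$, computed on $V_j$. By \eqref{diff} with $k=0$, the numbers $s_1(j)$ are bounded. So are all the $s_b(j)$, since $s_b(j)\le s_1(j)^b$ by the Hodge index inequalities. Fix a sequence of $j$ along which they converge to limits $s_b$. Let $\nu$ be maximal with $s_\nu>0$; note that $s_0=1$.

\smallskip\noindent\textbf{Step 2: a ramified divisor is small.} Take the prime divisors of $Y_{k+i}$ that lie over $B_2$ and are ramified over $Y_k$. Let $E$ be the strict transform on $V_j$ of their pullback to $Y_j$. It is reduced, since $B_2$ is clean, and it has no component in common with $D_j$. We have
$$E\preceq C\delta H_0\qquad\text{and}\qquad E\preceq N_j+\eta\delta H_0.$$
The first holds because $B_2$ lies in a fixed hypersurface section. The second follows from \eqref{assume} and the ramification formula, since $(W_k,\frac12D_k)$ is terminal.

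Put $L=N_j+\delta H_0$, which is nef and big. Expand $E\cdot L^{g-1}$ into terms $E\cdot N_j^b(\delta H_0)^{g-1-b}$, and divide by $H_0^g$. By the first bound, the terms with $b<\nu$ are at most $C\delta^{g-\nu+1}$. By the second, the others are at most $(s_{b+1}(j)+\eta\delta s_b(j))\delta^{g-1-b}$. Since $L^g/H_0^g\ge s_\nu(j)\delta^{g-\nu}$, we can fix $j$ so large that
$$E\cdot L^{g-1}\le C(\eta+\delta)L^g.$$

Let $G$ be the normalization of a component of $E$. A linear projection maps it generically finitely onto $\PP^{g-1}$, so $K_G+gH_j$ is effective. By adjunction, $(L+E)|_G\succeq0$. Thus for $t\ge0$ the volume of $(\epsilon L-tE)|_G$ is at most $(\epsilon+t)^{g-1}L^{g-1}\cdot G$. The derivative of the volume in the direction of a prime divisor is $g$ times the restricted volume \cite{BFJ}. We apply this on a resolution, where exceptional divisors contribute zero, and integrate over $0\le t\le1$:
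$$\vol(\epsilon L-E)\ge\epsilon^gL^g-(1+\epsilon)^gE\cdot L^{g-1}.$$
So $\epsilon L-E$ is big for some rational $\epsilon\le C(\eta+\delta)^{1/g}$.

Choose an effective divisor $\Q$-linearly equivalent to $\epsilon L$ and containing $E$. As $(V_j,\frac12D_j)$ is terminal, it gives an effective divisor on $W$ containing $E$, of class $\epsilon(K_W+\frac12D_j+2gH_j+\delta H_0)$. Push it forward and use \eqref{diff} and \eqref{Kneg}. We obtain
\begin{equation}\label{small}
\frac{f_*E}{\deg f}\preceq\epsilon(K_k+C\delta H_0),\qquad\text{hence}\qquad\frac{\omega(f_*E)}{\deg f}\le C\epsilon\delta.
\end{equation}

\smallskip\noindent\textbf{Step 3: its image is met at many primes.} Consider the components of $\lambda_{k+i}^{-1}B_1$ that are unramified over $X$, and let $G_1,\dots,G_t$ be their distinct images in $Y_k$. By \eqref{assume} and Lemma \ref{nulls}, their strict transforms on $W_k$ satisfy $\sum\omega(G_l)\ge c\delta$.

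Each $G_l$ has ramification index at most $e_1$ over $B$. Since $Y_{k+i}$ is the full pullback of $Y_k$, it has a prime divisor over both $G_l$ and $B_2$. That divisor is ramified over $G_l$, because $e_2>e_1$. So $G_l$ has coefficient at least $1/\deg\phi^i$ in $f_*E/\deg f$. Now \eqref{small} gives $c\le C\epsilon$, which is false for small $\eta$ and $\delta$.
\end{proof}

We recall the rational quotient of Campana and Koll\'ar--Miyaoka--Mori \cite[II.7, IV.4.13, V.2.9]{Kol}. Put $M_k=N_k+H_k$. For each $b$, the free rational curves on $W_k$ of $M_k$-degree at most $b$ generate a rational fibration with irreducible general fiber $F$, of dimension $\sigma_k(b)$ say. Two general points of $F$ are joined by a rational curve in $F$ of degree at most $c(g)b$. Consequently
\begin{equation}\label{fibdeg}
M_k^{\dim F}\cdot F\le(c(g)b)^{\dim F}.
\end{equation}

\begin{proposition}\label{fibration}
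If $\phi$ is not parabolic, there are $k,m$ and a $\phi^m$-invariant family $\cU\to\cC$ with members of positive dimension such that $\lambda_k$ factors as $Y_k\dashrightarrow\cU\to X$ and every persistent divisor of $Y_k$ is vertical over $\cC$.
\end{proposition}

\begin{proof}
Suppose that $K_k+\eta H_k$ is not pseudo-effective. By \cite{BDPP}, it is negative on a covering family of curves $T$. These satisfy $-K_{W_k}\cdot T\ge\eta H_k\cdot T$ and $M_k\cdot T\le(2g+1)H_k\cdot T$. By \cite[Theorem 5]{MM}, $W_k$ is covered by rational curves of $M_k$-degree at most $2g(2g+1)/\eta$.

Fix a translation-invariant mean on the nonnegative integers. Let $s$ be maximal such that, for some $b$, the set $\mathcal K=\{k:\sigma_k(b)=s\}$ has positive mean. By Proposition \ref{siegel}, $s\ge1$. By maximality, for each $b'\ge b$ the fibrations for $b$ and $b'$ agree for almost all $k\in\mathcal K$.

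Let $f:Y_{k+m}\to Y_k$ be the natural map. The ramification formula shows that the pushforward of $f^*N_k$ to $V_{k+m}$ is at most $N_{k+m}+2gd^mH_{k+m}$. Since $N_k$ is nef, the negativity lemma gives $f^*M_k\preceq C_mM_{k+m}$ on a common resolution, with $C_m$ independent of $k$. So for fixed $m$ and almost all $k$ with $k,k+m\in\mathcal K$, a general fiber $F'$ at level $k+m$ maps onto a general fiber $F$ at level $k$.

For $k\in\mathcal K$, let $\xi_k$ be the closure in the Chow variety of the family of subvarieties $\lambda_k(F)$. Their degrees are bounded by \eqref{fibdeg}. We use the Noetherian recurrence argument of \cite{BGTnoeth}. Let $\cC_0$ be a minimal closed set of cycles of bounded degree for which $\mathcal K_0=\{k\in\mathcal K:\xi_k\subset\cC_0\}$ has positive mean. It is irreducible. There are arbitrarily large $m$ for which the set of $k$ with $k,k+m\in\mathcal K_0$ has positive mean. Fix such an $m$, and discard the set of mean zero excluded above. By minimality, the union of the remaining $\xi_{k+m}$ is dense in $\cC_0$. Hence $\cC_0$ is a $\phi^m$-invariant family. It has dimension $g-s$ by Proposition \ref{chow}, so $\xi_k=\cC_0$. For any of the remaining $k$ this gives the factorization of $\lambda_k$.

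Suppose that a persistent divisor of $Y_k$ is horizontal. It is the image of a marked divisor $G_1\subset Y_{k+c_0}$, and we may assume $m>c_0$. Let $G'$ be the pullback of $G_1$ to $Y_{k+m}$, and let $F_1\subset Y_{k+c_0}$ be the image of $F'$. With constants independent of $k$ and $m$, the $H_{k+c_0}$-degree of $F_1$ is at most $C$. So $F'\to F_1$ has degree at least $d^{s(m-c_0)}/C$. The divisor $G_1$ meets $F_1$ in a divisor, over whose general points $Y_{k+m}\to Y_{k+c_0}$ is \'etale. Therefore, on $W_{k+m}$,
$$G'\cdot H_{k+m}^{s-1}\cdot F'\ge d^{m-c_0}/C.$$
On the other hand, $K_{V_{k+m}}+(g+1)H_{k+m}$ is the class of the ramification divisor over $\PP^g$. As $G'$ is a reduced sum of marked divisors, $G'\preceq2M_{k+m}$. So the left side is bounded by \eqref{fibdeg}. This is a contradiction if $m$ was chosen large enough.
\end{proof}

\section{Parabolic maps}\label{par}

This section does not use (V). Let $\phi_A$ be a polarized endomorphism of an abelian variety $A$, with multiplier $d$. Let $L_1,\dots,L_b$ be line bundles with $\phi_A^*L_i\cong L_i^{\otimes d}$. Let $P$ be the fiber product over $A$ of the $L_i$ with their zero sections removed, a torsor under $T=\mathbb G_m^b$. Taking $d$th powers defines an \'etale self-map of $P$. It extends to a polarized endomorphism of $\bar P=\prod_A\PP(\mathcal O\oplus L_i)$. We call this a \emph{torsor system}.

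\begin{proposition}\label{structure}
Let $\phi$ be parabolic. After replacing $\phi$ by an iterate, there are a cover $X_1\to X$ to which $\phi$ lifts, a totally invariant open set $U\subset X_1$, and an equivariant, dominant, generically finite morphism $U\to P$ to a torsor system. Every cover of $X_1$ that is \'etale over $U$ is a bounded cover of $X$.
\end{proposition}

Related structure theorems, under hypotheses on the singularities, are proved in \cite{MYY}. Our proof follows the argument for expanding maps in \cite{Gro}, with expansion replaced by an average estimate of the kind used in \cite{BD}.

\begin{lemma}\label{gromov}
Let $\phi$ be a polarized endomorphism of a normal complex variety $X$ of dimension $g\ge1$. Let $U\subset X$ be a nonempty smooth open set with $\phi^{-1}(U)=U$, on which $\phi$ is \'etale.
\begin{enumerate}
\item[(a)] The group $\pi_1(U)$ is nontrivial and virtually nilpotent.
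\item[(b)] A loop whose lifts under all $\phi^k$ are all closed is null-homotopic.
\item[(c)] Let $A$ be the Albanese variety. The eigenvalues of $\phi^*$ on $H^1(A,\C)$ have modulus $\sqrt d$, and $\phi^*/d$ has finite order on $H^1(U,\C)/H^1(A,\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the Fubini--Study form. We have $\int\Omega\wedge\phi^{k*}\Omega^{g-1}=O(d^{(g-1)k})$. So the mean of $\|D\phi^{-k}\|^2$, over the $d^{gk}$ inverse branches and over $U$, is $O(d^{-k})$. The measures $d^{-gk}\phi^{k*}\Omega^g$ converge to the top power of a current with continuous potentials, which gives no mass to $X\setminus U$.

Fix smooth loops at a point $o$ that generate $\pi_1(U)$. Move them by a random diffeomorphism $\tau$ near the identity, chosen so that the points $\tau(x)$, for $x$ on the loops, have uniformly bounded densities. Then choose a point $z\in\phi^{-k}(\tau(o))$ uniformly. There is a compact set $Q\subset U$ that contains $z$ with probability at least $3/4$ for all large $k$. The lift at $z$ of a word of length $\ell$ has expected length $O(\ell d^{-k/2})$, since monodromy preserves the uniform measure on the fiber.

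Choose $\rho>0$ so that loops of length at most $2\rho$ meeting $Q$ are contractible in $U$. If $\ell\le cd^{k/2}$ with $c$ small, then with probability at least $1/2$ the lift starts in $Q$ and has length at most $\rho$. This proves (b). It also shows that for some $(\tau,z)$, at least half of the ball of radius $cd^{k/2}$ in $\pi_1(U)$ has such a lift. Two of these elements whose lifts have the same endpoint are equal. So the ball has at most $2d^{gk}$ elements, and $\pi_1(U)$ is virtually nilpotent by \cite{Gro}. It is nontrivial because $\phi$ is a connected covering of degree greater than one.

The first part of (c) follows from the Hermitian form in Lemma \ref{alb}. For the second, residues embed the quotient in the span of the divisorial components of $X\setminus U$, because an exceptional, numerically trivial divisor on a resolution is zero. An iterate $\phi^m$ acts on that span as $d^m$.
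\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
We pass to iterates freely, and we use the density of periodic points \cite{Fak}.

\smallskip\noindent\textbf{Step 1: an \'etale model.} By Lemma \ref{basic}(a), a prime divisor with no clean divisor above it is totally invariant under an iterate. Its cycle then contains a ramification component, so there are finitely many such divisors. For every other $B$, let $m_B$ be the common index in the definition of a parabolic map. Then $m_{\phi(B)}=e_\phi(B)m_B$. If $m_B>1$, the part of the ramification divisor of $\phi^k$ over $B$ has degree at least $\frac12d^k\deg B-O(1)$. So only finitely many $m_B$ exceed $1$. Let $\Delta$ be the union of $\Sing X$ and these two finite sets of divisors.

The open set $U_0=\bigcup_k\phi^k(X\setminus\Delta)$ is already the union over $k\le c$, for some $c$. Its complement contains its own preimage, and so is totally invariant. Let $x=\phi^k(x')$ with $x'\notin\Delta$. The germ $(X,x')\to(X,x)$ has smooth source and has index exactly $m_B$ over each $B$. By purity it is Galois and is independent of the choice of $x'$. These germs make $U_0$ an orbifold, and $\phi$ an orbifold covering. Each isotropy group injects into the monodromy group of $\phi^c$.

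The orbifold fundamental group is finitely generated, so every subgroup of finite index contains a fully invariant one. Basing this group at a fixed point outside $\Delta$, we find a finite covering manifold $U\to U_0$ to which $\phi$ lifts as an \'etale map. By Lemma \ref{gromov}(a) we may take $\pi_1(U)$ nilpotent and torsion-free. Let $X_1$ be the corresponding cover of $X$. A cover \'etale over $U$ has indices $m_B$ over $U_0$. Its pullbacks have indices dividing the $m_B$, so it is bounded.

\smallskip\noindent\textbf{Step 2: the Albanese fibers.} Let $\alpha:U\to A$ be the Albanese map, and let $F$ be its fiber through a general fixed point. If $\dim F=0$, take $P=A$. Otherwise Lemma \ref{gromov} applies to $F$. By part (b), $\pi_1(F)\to\pi_1(U)$ is injective. Let $\mathfrak f\subset\mathfrak n$ be the Malcev Lie algebras of these two groups.

By part (c), all eigenvalues of $\phi_*$ on $\ker(\mathfrak n\to H_1(A,\Q))$ have modulus at least $d$. This kernel contains $\mathfrak f$. So the Albanese variety of $F$ is trivial, and its quasi-Albanese map $\beta$ takes values in a torus.

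Let $F'$ be the component of the fiber of $\beta$ through a general fixed point of $F$. In the same way, its Malcev algebra embeds in $[\mathfrak f,\mathfrak f]$, where all eigenvalues have modulus at least $d^2$. By parts (a) and (c), $F'$ must be a point. The closure of $\beta(F)$ is invariant under a map $t\mapsto ct^d$, so it is a coset, and hence the whole torus. Thus the units of $F$ modulo constants form a lattice of rank $b=\dim F$, with an algebraically independent basis. Since $F$ is general, the same is true of the lattice $\Lambda$ of units of the geometric generic fiber.

\smallskip\noindent\textbf{Step 3: the torsor.} Let $S\to A$ be the Galois cover that splits $\Lambda$. Pullback embeds $\phi_A^*\Lambda$ in $\Lambda$ with finite index, so $\phi_A$ lifts to $S$. By Lemma \ref{basic}(d), $S$ is \'etale over $A$. After base change we may assume $S=A$. By Hilbert's Theorem 90, a basis of $\Lambda$ is represented by functions $t_1,\dots,t_b$ on $U$ with vertical divisors. By Lemma \ref{gromov}(c) for $F$, we may assume $\phi^*t_i=\alpha^*(c_i)\,t_i^d$.

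For all but finitely many prime divisors $C\subset A$, exactly one prime divisor of $U$ dominates $C$, and it has multiplicity one in $\alpha^*C$. Only finitely many prime divisors of $U$ have image of codimension at least two. Now $\phi$ and $\phi_A$ are \'etale, and $U\to U\times_{A,\phi_A}A$ is finite and surjective. So any exception to either statement would give infinitely many, by taking preimages. Hence there are none, and $\dv t_i=\alpha^*C_i$ for divisors $C_i$ with $\phi_A^*C_i=dC_i+\dv c_i$. The $t_i$ define the required morphism, with $L_i=\mathcal O(-C_i)$.
\end{proof}

\section{Null divisors}\label{null}

\begin{theorem}\label{nullthm}
Let $Y$ be a lifted cover of a system $X$, and let $D\subset Y$ be a null prime divisor over a clean divisor $B$. Then $B$ is abelian.
\end{theorem}

We argue by induction on $\dim X$. Since images of abelian divisors are abelian, we may always replace $Y$ by $Y_k$ and $D$ by a component of $D_k$. So we may assume that all pullbacks of $Y$ are irreducible, and that $B$ avoids any given finite set of divisors. The inductive step is the following.

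\begin{lemma}\label{descent}
Suppose that $\lambda$ factors as $Y\dashrightarrow\cU\to X$ for an invariant family with members of positive dimension, and that every persistent divisor of $Y$ is vertical over $\cC$. If Theorem \ref{nullthm} holds in smaller dimension, then $B$ is abelian.
\end{lemma}

\begin{proof}
As $D$ is vertical, $\dim\cC\ge1$. By Proposition \ref{chow}, $\cU$ and $\cC$ are systems, and we may replace each $Y_l$ by the normalization of $\cU$ in its function field, which is a lifted cover of $\cU$. The divisor $D$ remains null.

A horizontal branch divisor of $Y_l\to\cU$ is either exceptional over $X$, or lies over a divisor that is not clean and is above a branch divisor of $\lambda$. By Lemma \ref{basic}(a), all these lie in one proper closed set $\mathcal Z\supset\Sing\cU$. Over a dense open set $\cC^\circ$, the map $\cU\setminus\mathcal Z\to\cC$ is a smooth topological fiber bundle with connected fiber $F$, and $\mathcal Z$ has no vertical component. The components of the $D_l$ map to infinitely many prime divisors of $\cC$. So we may assume that the image $B'$ of $D$ is clean and meets $\cC^\circ$.

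Let $Y\to Y'\to\cC$ be the Stein factorization, and let $D'\subset Y'$ be the image of $D$. Over a small polydisc around a general point of $B'$, the sheets of $Y\to\cU$ carry an action of
\begin{equation}\label{product}
\pi_1(F)\times\langle\tau\rangle,
\end{equation}
where $\tau$ is a loop around $B'$. The orbits of this group index the local components over $B'$, both in $Y$ and in $Y'$. Hence $D$ is the only divisor of $Y$ that dominates $D'$. By equidimensionality, the rest of the preimage of $D'$ has codimension at least two. So $D'$ is null, by Lemma \ref{nulls}.

By induction $B'$ is abelian. Bounded covers of $\cC$ pull back to bounded covers of $\cU$, and these give bounded covers of $X$ by Proposition \ref{chow}. Therefore $B$ is abelian.
\end{proof}

We need three facts about the logarithmic Kodaira dimension $\bar\kappa$.
\begin{enumerate}
\item[(i)] A normal variety that is finite over a semiabelian variety has $\bar\kappa\ge0$. If $\bar\kappa=0$, it is an \'etale cover of a coset \cite{Kaw}.
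\item[(ii)] Removing a nonzero divisor from a semiabelian variety gives $\bar\kappa>0$ \cite{Iit}.
\item[(iii)] If $F$ dominates a projective variety of nonnegative Kodaira dimension, with general fibers of log general type, then $\bar\kappa(F)$ is at least the dimension of these fibers \cite[Section 9]{KP}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{nullthm}]
If $\phi$ is not parabolic, apply Proposition \ref{fibration} and Lemma \ref{descent}.

Suppose that $\phi$ is parabolic, and take $X_1\supset U\to P$ from Proposition \ref{structure}. Lift the orbit to $X_1$. Replace $Y$ by the component of $Y\times_XX_1$ containing the lifted points, and regard it birationally as a lifted cover of $\bar P$. We may assume that a divisor over $D$ maps onto a divisor meeting $P$. By Lemma \ref{nulls} it is still null on the new model. Bounded covers of $\bar P$ are \'etale over $P$, so they give bounded covers of $X$. It is therefore enough to treat $X=\bar P$. If $T$ is trivial, every divisor is abelian. Assume that $T$ is nontrivial, and put $Y^\circ=\lambda^{-1}(P)\setminus D$.

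\smallskip\noindent\textbf{Case 1:} the components of the geometric generic fiber of $Y^\circ\to A$ are not of log general type. Their logarithmic Iitaka fibers have positive dimension and $\bar\kappa=0$. By (i), the normalized closure in $\lambda^{-1}(P)$ of a general such fiber is an \'etale cover of a coset of a subtorus $T'$. By (ii), it does not meet $D$ in a divisor. The subtorus $T'$ does not vary, since there are only countably many subtori. Thus $D$ and all ramification divisors over $P$ are vertical over $P/T'$. The closures of the $T'$-orbits form an invariant family, and Lemma \ref{descent} applies.

\smallskip\noindent\textbf{Case 2:} those components are of log general type. We derive a contradiction. The orbit consists of $S$-integral points of $P$ for some finite $S$, and $D$ is null. So the boundary $\partial$ of a log smooth model $(W,\partial)$ of $Y^\circ$ is null, and $\omega(K_W+\partial)\le0$. Also $\bar\kappa(Y^\circ)\ge0$, since the log canonical class of $\bar P$ is trivial. Let $F$ be a general fiber of the logarithmic Iitaka fibration. A function $w$ that is constant on the fibers $F$ is algebraic over ratios of sections of multiples of $K_W+\partial$. It follows that
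\begin{equation}\label{tiny}
\lim_{\uu}h(w(y_n))/d^n=0.
\end{equation}

The general fibers of $F\to A$ move in covering families of varieties of log general type, so they are of log general type. By (iii) they are finite. By (i) and (ii), $F$ contains the complement of a subset of codimension two in an abelian variety $A''$, which is an \'etale cover of a coset of a fixed abelian subvariety $A'\subset A$. The map $F\to P$ therefore trivializes each $L_i$ on $A''$.

So $L_i$ is torsion on general translates of $A'$. This forces $A'$ into the kernel of the homomorphism $A\to A^\vee$ defined by $L_i$. Let $A_0$ be the identity component of the intersection of these kernels. Since $\phi_A^*L_i\cong L_i^{\otimes d}$, the map $\phi_A$ descends to $A/A_0$. All functions on $A/A_0$ satisfy \eqref{tiny}, so $A_0=A$ by Corollary \ref{large}.

Thus $L_i\in\mathrm{Pic}^0(A)$. It is killed by the isogeny $\phi_A^*-d$, so it is torsion. Hence $P$ has a nonconstant unit $u$ with $u\circ\phi=cu^d$. This unit extends to $A''$, so it is constant on $F$ and satisfies \eqref{tiny}. This contradicts Corollary \ref{large}.
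\end{proof}

\section{Proofs of Theorems \ref{relation} and \ref{index}}\label{pfmain}

Given a cover $Y$, choose a finite set $S$ of primes outside which $X$ has a model with irreducible fibers, $\phi$ extends to a finite endomorphism, and $Y$ is \'etale over the generic point of each fiber. By base change,
\begin{equation}\label{goodred}
\text{every $\phi^{n*}Y$ is \'etale over the generic point of each fiber outside $S$.}
\end{equation}

\begin{theorem}\label{unram}
A lifted cover is not branched along any clean divisor.
\end{theorem}

\begin{proof}
Suppose that $Y$ has a ramified divisor $D$ over a clean divisor. The same is then true of every $Y_k$, so we may assume that all pullbacks are irreducible. The marked divisors are now just the divisors ramified over clean ones. By Lemma \ref{nulls} and Theorem \ref{nullthm}, the finitely many persistent divisors of $Y$ have abelian images.

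\smallskip\noindent\textbf{Step 1: reduction to vertical branching.} Replace $X$ by a suitable cover from Lemma \ref{basic}(c), and $Y$ by the component of its base change containing the lifted points. The new $Y$ is still branched along a clean divisor. We now have an equivariant map $\alpha:X\dashrightarrow A$ as in Lemma \ref{alb}, and a proper closed set $\mathcal Z\supset\Sing X$, such that each branch divisor of each $\phi^{k*}Y$ lies in $\mathcal Z$ or is clean and vertical.

Take a fixed point of $\phi_A$ as origin. These properties persist when we replace $Y$ by $Y_k$, or make a base change along a multiplication map of $A$. Using these operations, make $\deg\lambda$ minimal. Then all pullbacks of $Y$ are irreducible.

The normalization of $A$ in the function field of $Y_k$ has dense rational points. If it were ramified over $A$, an \'etale cover of it would dominate a variety of general type of positive dimension \cite[Theorem 13]{Kaw}. This is impossible, by the Chevalley--Weil theorem and (V). So it is \'etale over $A$, and by minimality it equals $A$. Thus every $Y_k\dashrightarrow A$ has irreducible generic fiber.

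\smallskip\noindent\textbf{Step 2: every sheet ramifies.} Call a prime divisor $C\subset A$ \emph{full} for $Y_k$ if exactly one prime divisor of $X$ dominates $C$, that divisor is clean, and all divisors of $Y_k$ over it are ramified.

Apart from finitely many $C$, independent of $k$, the description \eqref{product} applies to $X\setminus\mathcal Z\to A$ near a general point of $C$. By Step 1, $\pi_1(F)$ is transitive on the sheets. A permutation that commutes with a transitive group has all its cycles of the same length. So, with these finitely many exceptions, a divisor $C$ under a marked divisor of $Y_k$ is full.

Let $G$ be a persistent divisor of $Y$. The images in $X$ of the marked divisors of $Y_k$ over $G$ have total degree tending to infinity with $k$. Hence, for all large $k$, one of them dominates a full divisor. In particular the image of $G$ in $A$ is a divisor. Let $\cB_0$ be the union of these images. Then $Y_n$ is unbranched outside $\mathcal Z\cup\alpha^{-1}\phi_A^{-n}(\cB_0)$ for every $n$.

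Fix a large $k$. Put $\cB=\phi_A^{-k}(\cB_0)$, and let $\cF\subset\cB$ be the union of the components that are full for $Y_k$. The components of $\cB$ above a given component of $\cB_0$ are translates of one another, and one of them is full. So the stabilizers of $\cB$ and $\cF$ have the same identity component $A'$. Both divisors descend to reduced divisors $\bar\cF\subset\bar\cB$ on $\bar A=A/A'$, and $\bar\cF$ is ample.

\smallskip\noindent\textbf{Step 3: one transverse prime.} Let $S$ be any finite set of primes. We claim that every $x\in\bar A(K)$ outside a proper closed subset meets $\bar\cF$ with multiplicity one, at a smooth point of $\bar\cB$, modulo some prime $\mathfrak p\notin S$.

Take an embedded resolution $W\to\bar A$ of $\bar\cB$ whose exceptional divisor contains the preimage of $\Sing\bar\cB$. Let $\cF'$ be the strict transform of $\bar\cF$. The canonical divisor $K_W$ is effective and contains every exceptional divisor. Write $h=h_{\bar\cF}(x)$ and suppress bounded terms. By (V), $h_{K_W}(x)\le\epsilon h$ and $h_{\cF'}(x)\le N(\cF',x)+\epsilon h$. If there is no prime of the required kind, then $N(\cF',x)\le\frac12h_{\cF'}(x)+h_{K_W}(x)$. These inequalities give $h\le h_{\cF'}(x)+Ch_{K_W}(x)\le(4+C)\epsilon h$. So $h$ is bounded, and the claim follows from Northcott's theorem.

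Replacing $a$ by an iterate, assume that $a\notin\mathcal Z$ and that $\alpha$ is smooth at $a$. Choose $S$ so that these two properties and \eqref{goodred} hold outside $S$, all the data above have good reduction, $\phi_A$ is \'etale, and the residue characteristics exceed $\deg\lambda$. Apply the claim to the image of $\alpha(a_{n-k})$, for a general return time $n$.

Since $\phi_A^{n-k}$ is \'etale, the divisor $\alpha^{-1}\phi_A^{-n}(\cB_0)$ is smooth near the reduction of $a$ modulo $\mathfrak p$. It has a local equation $t$ with $v_{\mathfrak p}(t(a))=1$. By \eqref{goodred} and purity, $Y_n$ is \'etale there outside $t=0$. By Abhyankar's lemma it is, \'etale locally, a disjoint union of covers $w^e=t$. Every $e$ is at least two, because the divisor $t=0$ lies above the clean divisor that dominates a full component. So $Y_n$ has no $K_{\mathfrak p}$-point over $a$. But $(a,y_n)$ is a $K$-point of $Y_n$ over $a$, a contradiction.
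\end{proof}

\begin{proof}[Proofs of Theorems \ref{relation} and \ref{index}]
We return to the original field $K$, and may assume $\dim X\ge1$. Replace $Y$ by the normalization of the union of its dominant components. This changes $\lambda(Y(K))$ only inside a proper closed subset. Choose $k$ so that $\phi^{k*}Y$ has the largest possible number of geometric components. For general $n$, the point $a_n$ lifts to $Y(K)$ if and only if $a_{n-k}$ lifts to a $K$-point of $\phi^{k*}Y$.

A $K$-component of $\phi^{k*}Y$ whose returns are not dense contributes only to $W$. Let $Z$ be a component with dense returns. It is geometrically irreducible. By the choice of $k$ its pullbacks are geometrically irreducible too, and they are all lifted covers. By Theorem \ref{unram} and Lemma \ref{basic}(b), $Z$ is bounded.

By \eqref{goodred} and purity, all the $\phi^{j*}Z$ extend to finite \'etale covers of a single smooth scheme $\mathcal X^\circ$ of finite type over $\mathcal O_{K,S}$. Such a scheme has only finitely many \'etale covers of each degree \cite{HH}. Hence $\phi^{(j+r)*}Z\cong\phi^{j*}Z$ as covers over $K$, for some $j\ge0$ and $r\ge1$. The cover $\phi^{j*}Z$ satisfies Theorem \ref{relation}, with $s=k+j$.

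For general $n$, the point $a_n$ lifts to $Z(K)$ if and only if $a$ lifts to a $K$-point of $\phi^{n*}Z$. For $n\ge j$, the latter condition depends only on $n$ modulo $r$. This proves Theorem \ref{index}.
\end{proof}

\section{Proofs of the corollaries}\label{pfrest}

\begin{proof}[Proof of Corollary \ref{equiv}]
Closed immersions are finite, so (2) implies (1). Assume (1). Finite orbits are trivial. Otherwise, discard finitely many terms and split the orbit into progressions. We may then assume that the orbit closure is geometrically irreducible and invariant under an iterate of $\phi$, and that the first point lies in its normal locus. The orbit lifts over $K$ to the normalization, which is a system, and we pull $\lambda$ back to it. Every infinite progression gives a dense set of points, so by (1) the orbit meets each proper closed subset finitely often. Now apply Theorem \ref{index}.
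\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
We have $Z\cong\phi^{r*}Z$. So $\phi^r$ maps the finite set of branch divisors of $Z$ into itself, and none of them is clean. If this set were nonempty, it would contain a periodic divisor in the forward orbit of a critical component. Hence $Z$ is \'etale over $\PP^N$, and $\pi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Let $Y$ be the normalization of $X$ in $K(X)[y]/(y^m-F)$. By the proof of Theorem \ref{relation}, a component of some $\phi^{k*}Y$ is bounded. The $m$th roots of unity permute the geometric components transitively, so all are bounded. Thus the classes of the $F\circ\phi^n$ in $K(X)^*/K(X)^{*m}$ all come from $H^1_{\text{\'et}}(\mathcal X^\circ,\boldsymbol\mu_m)$, for a single scheme $\mathcal X^\circ$ as above on which $m$ is invertible. This group is finite by \cite{HH}, so two of the classes agree.
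\end{proof}

\section{An example}\label{example}

The heuristic in \cite{CJS} starts from the density of rational points on all the pullbacks $\phi^{n*}Y$. In dimension two this condition does not imply a functional relation. Let $\phi(z_1,z_2)=(z_1^3,z_2^3)$ on $\PP^2$, and let $Y$ be the double cover $y^2=z_1(z_2-1)$. Then $\phi^{n*}Y$ is birational to
$$y^2=z_1\bigl(z_2^{3^n}-1\bigr).$$
This surface is rational over $\Q$, since the equation can be solved for $z_1$. Suppose that \eqref{eqrel} held. By Lemma \ref{basic}(d), $\pi$ would be \'etale over the torus, and so would $\phi^s\pi=\lambda\gamma$. This is impossible, because $\lambda$ is branched along $z_2=1$.

Theorem \ref{relation} does apply to actual orbits. If $z_1,z_2\in K^*$ are multiplicatively independent, their orbit is dense, and it meets each curve finitely often by \cite{BGTetale}. So, assuming (V), the number $z_1^{3^n}(z_2^{3^n}-1)$ is a square in $K$ for only finitely many $n$.

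\end{document}
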